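\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Energy}{\mathcal{E}}

\title{Supercritical equivariant biharmonic maps via energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of Cooper's theorem that non-trivial equivariant biharmonic maps from $\R^5$ into $S^5$ exist, and that each of them corresponds to a heteroclinic orbit joining a pole to the equator.
  Integration by parts and the Cauchy--Schwarz inequality replace the invariant cones and the computer-assisted estimates of the original proof.
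  The argument applies to maps from $\R^d$ into $S^d$ for every $d \geq 5$.
  In the same range we also obtain Cooper's results on smoothness at the origin and on infinite winding.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to give elementary proofs of the main results of Cooper~\cite{Cooper20} on equivariant (extrinsic) biharmonic maps in the supercritical regime.
The central one describes the entire maps in dimension five, and its proof in~\cite{Cooper20} is computer-assisted.
Ours can be checked by hand, and it covers all supercritical dimensions at once.

We begin with the setting.
A smooth map $u$ from a domain in $\R^d$ into $S^d \subset \R^{d+1}$ is \emph{biharmonic} if it is a critical point of $\int |\Delta u|^2$, which means that $\Delta^2 u$ is everywhere parallel to $u$.
We consider the equivariant maps
\begin{equation*}
  \Upsilon(\psi)(x) := \left( \frac{x}{|x|} \sin\psi(|x|), \cos\psi(|x|) \right),
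  \qquad \Upsilon(\psi)(0) := (0, \dots, 0, 1).
\end{equation*}
Put $\phi(s) := \psi(e^s)$.
By~\cite[Section 1]{Cooper20}, the map $\Upsilon(\psi)$ is biharmonic away from the origin exactly when
\begin{equation}\label{eq:ODE}
  \phi^{(4)} + 2m \phi^{(3)}
  = \left(q + 6 (\phi')^2\right) \phi''
  + m \left(a + 2 (\phi')^2\right) \phi'
  - \left(K + (d-1) (\phi')^2\right) \sin(2\phi),
\end{equation}
where
\begin{equation*}
  \begin{aligned}
    m &:= d - 4, & a &:= (d-1) \cos(2\phi) + 3d - 5,
    \\
    K &:= \tfrac{3}{2} (d-1)(d-3), \qquad & q &:= a - m^2.
  \end{aligned}
\end{equation*}
For $d = 5$ this gives $m = 1$, $K = 12$, and $a = 10 + 4\cos(2\phi)$.
We call $\psi$ a \emph{profile} if it is continuous, $\psi(0) = 0$, and $\phi$ is a smooth solution of~\eqref{eq:ODE}.
Nothing is assumed about the derivatives of $\psi$ at $r = 0$.
We regard~\eqref{eq:ODE} as a first-order system for $\Phi := (\phi, \phi', \phi'', \phi^{(3)})$.

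Here are the results.
The first is~\cite[Theorem 1]{Cooper20} when $d \in \{5, 6, 7\}$.

\begin{theorem}\label{thm:Smooth}
  Let $d \geq 5$, and let $\psi$ be a profile on $[0, 1]$.
  Then $\Upsilon(\psi)$ belongs to $C^\infty(\overline{B^d(0,1)}; S^d)$ and is biharmonic.
\end{theorem}

The second is the main theorem.
For $d = 5$ it is~\cite[Theorem 2]{Cooper20}.

\begin{theorem}\label{thm:Main}
  Let $d \geq 5$, and let $\psi$ be a non-trivial profile on $[0, \infty)$.
  Then $\Phi(s) \to 0$ as $s \to -\infty$, and $\Phi(s)$ converges to $(\pi/2, 0, 0, 0)$ or to $(-\pi/2, 0, 0, 0)$ as $s \to \infty$.
  Furthermore, there is at least one such profile.
\end{theorem}

In the critical dimension $d = 4$ the non-trivial entire profiles are the dilations of $\pm 2 \arctan r$, see~\cite{Cooper15}.
Uniqueness up to symmetry for $d = 5$ was left open in~\cite{Cooper20}, and we do not address it.

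The third result is~\cite[Theorem 3]{Cooper20} when $d = 5$.

\begin{theorem}\label{thm:Winding}
  For every $d \geq 5$ there is a profile $\psi$ on $[0, 1)$ with $\psi(r) \to \infty$ as $r \nearrow 1$.
  The map $\Upsilon(\psi)$ is smooth and biharmonic on $B^d(0, 1)$.
\end{theorem}

Let us compare the two proofs of Theorem~\ref{thm:Main}.
For harmonic maps the analogue of~\eqref{eq:ODE} is a damped pendulum, whose energy confines the orbit to $|\phi| < \pi$, see~\cite{JagerKaul}.
Equation~\eqref{eq:ODE} has a monotone energy too, but it is indefinite, and confinement is the main difficulty.
Building on~\cite{HoferToland} and~\cite{vdBerg}, Cooper constructs a region of the $(\phi, \phi'')$-plane and proves that an orbit which leaves it blows up.
This takes a family of invariant cones, whose invariance is verified by interval arithmetic, and a rescaling analysis of the blowup.
A separate phase-plane argument handles $s \to -\infty$.

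We use the total change of the energy instead.
A cut-off argument shows that the energy of an entire profile is bounded, which gives convergence at both ends.
The energy then increases by exactly $K$.
Multiplying~\eqref{eq:ODE} by $\sin(2\phi)$ shows that this is too little for $\sin^2\phi$ to have total variation $3$, so $|\phi|$ never reaches $\pi$.
For existence, we observe that $\phi'$ cannot change sign once the energy exceeds $K$.
If every non-trivial orbit leaving the origin exceeded $K$, this sign would be a continuous odd function on a connected set.

From~\cite{Cooper20} we take the energy, its use in identifying limits, and the plan of shooting in the unstable manifold.
All that we need about them is proved below.
Our other tools are also familiar.
Testing with a power of a cut-off function is the method behind Caccioppoli's inequality and the estimates of Mitidieri and Pohozaev~\cite{MitidieriPohozaev}.
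Bounding the number of transitions between wells by the Cauchy--Schwarz inequality is the device of Modica and Mortola~\cite{ModicaMortola}.
Topological shooting arguments appear in~\cite{HoferToland}, where antipodal symmetry is also used, and in~\cite{GazzolaGrunau} for supercritical biharmonic equations.

The paper is organised as follows.
Section~\ref{sect:Prelims} records basic facts about~\eqref{eq:ODE}.
In Section~\ref{sect:Ends} we prove convergence as $s \to \pm\infty$, and in Section~\ref{sect:Limit} we identify the limit.
Section~\ref{sect:Existence} finishes the proof of Theorem~\ref{thm:Main}.
Theorems~\ref{thm:Smooth} and~\ref{thm:Winding} are proved in Section~\ref{sect:Smooth}.

{\bf Notation.}
We always assume $d \geq 5$, so that $m \geq 1$.
Along a solution of~\eqref{eq:ODE} we write
\begin{equation*}
  v := \phi', \qquad w := \phi'', \qquad \sigma := \sin(2\phi), \qquad c := \cos(2\phi).
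\end{equation*}
Primes denote derivatives in $s$.
The constant $C$ may change from line to line, and $f = \cO(g)$ means $|f| \leq Cg$.
Constants may depend on $d$ and on the solution, but not on the time variables $s$ and $t$.

\section{Preliminaries}\label{sect:Prelims}
The coefficients $a$ and $q$ are bounded, and
\begin{equation}\label{eq:Coeffs}
  a \geq 2(m+2), \qquad \sigma' = 2cv, \qquad c' = -2\sigma v, \qquad q' = -2(d-1)\sigma v.
\end{equation}
Following~\cite[Section 2]{Cooper20}, we define the \emph{energy} of a solution by
\begin{equation}\label{eq:Energy}
  \Energy := v \left( \phi^{(3)} + 2mw - \tfrac{1}{2} q v - \tfrac{3}{2} v^3 \right) + K \sin^2\phi - \tfrac{1}{2} w^2.
\end{equation}
Differentiation gives
\begin{equation*}
  \Energy' = v \left( \phi^{(4)} + 2m\phi^{(3)} - (q + 6v^2) w + (K + (d-1) v^2) \sigma \right) + 2m w^2.
\end{equation*}
Hence, by~\eqref{eq:ODE},
\begin{equation}\label{eq:Monotone}
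  \Energy' = m \cD, \quad \text{where} \quad \cD := 2w^2 + a v^2 + 2v^4 \geq 0.
\end{equation}

Next, we note a continuation criterion.

\begin{lemma}\label{lem:Continue}
  A solution of~\eqref{eq:ODE} on a bounded interval $[s_0, s_f)$ extends past $s_f$ if $v$ is bounded.
\end{lemma}

\begin{proof}
  If $v$ is bounded, then~\eqref{eq:ODE} gives $|\Phi'| \leq C(1 + |\Phi|)$.
  By Gronwall's inequality $\Phi$ is bounded.
\end{proof}

Finally, let $W^u(0) \subset \R^4$ be the set of initial values $\Phi(0)$ whose solutions exist for all $s \leq 0$ and satisfy $\Phi(s) \to 0$ as $s \to -\infty$.
The linearisation of~\eqref{eq:ODE} at the origin has the characteristic polynomial
\begin{equation*}
  (\lambda - 1)(\lambda - 3)(\lambda + d - 3)(\lambda + d - 1).
\end{equation*}
By the unstable manifold theorem~\cite[Chapter 9]{Teschl}, $W^u(0)$ contains an embedded two-dimensional open disc through the origin, in which each orbit of $W^u(0)$ lies for all sufficiently negative $s$.
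Moreover, each such orbit satisfies
\begin{equation}\label{eq:Decay}
  |\Phi(s)| \leq C(\eps) e^{(1-\eps)s} \quad \text{for } s \leq 0 \text{ and } \eps \in (0, 1).
\end{equation}
Every point of
\begin{equation*}
  W := W^u(0) \setminus \{0\}
\end{equation*}
is joined to the punctured disc by its own orbit, so $W$ is connected.
Since $-\phi$ solves~\eqref{eq:ODE} whenever $\phi$ does, we have $W = -W$.
The solutions $\phi$ and $-\phi$ have the same energy.

\section{Orbits converge at both ends}\label{sect:Ends}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:Ends}
  Let $\phi$ solve~\eqref{eq:ODE} on $(-\infty, 0]$, with $\phi(s) \to 0$ as $s \to -\infty$.
  \begin{enumerate}[(i)]
  \item
    We have $\Phi(s) \to 0$ as $s \to -\infty$.
  \item
    If $\phi$ is non-trivial and extends to a solution on $\R$, then $\Phi(s) \to (k\pi/2, 0, 0, 0)$ as $s \to \infty$, for some odd integer $k$.
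    In this case $\Energy \leq K$ on $\R$, and
    \begin{equation}\label{eq:Budget}
      \int_\R \cD \, ds = \frac{K}{m}.
    \end{equation}
  \end{enumerate}
\end{theorem}

We need two lemmas.
The first bounds the energy.

\begin{lemma}\label{lem:EnergyBounded}
  Let $\phi$ solve~\eqref{eq:ODE} on $J$.
  Suppose that either $J = [0, \infty)$, or $J = (-\infty, 0]$ and $\phi$ is bounded.
  Then $\Energy$ is bounded on $J$.
\end{lemma}

\begin{proof}
  Fix a non-zero $\eta_0 \in C_c^\infty((-1, 1); [0, 1])$, and let $\eta(s) := \eta_0(s - t)$, where $[t-1, t+1] \subset J$.
  All integrals in this proof are over $[t-1, t+1]$.
  Since $\Energy$ is non-decreasing, it suffices to bound $\int \eta^4 \Energy$ uniformly in $t$, from above in the first case and from below in the second.

  Put $\rho := (1 + v^4 + w^2)^{1/4}$, so that $\rho \geq 1$, $|v| \leq \rho$, and $|w| \leq \rho^2$.
  As $v\phi^{(3)} = (vw)' - w^2$, the definition~\eqref{eq:Energy} reads $\Energy = (vw)' - \frac{3}{2} \rho^4 + \cO(\rho^3)$.
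  One integration by parts gives
  \begin{equation}\label{eq:LocalEnergy}
    \int \eta^4 \Energy = -\frac{3}{2} \int (\eta\rho)^4 + \cO\left( \int (\eta\rho)^3 \right).
  \end{equation}
  The polynomial $-\frac{3}{2} x^4 + C x^3$ is bounded above, and this settles the first case.

  In the second case, write~\eqref{eq:ODE} as $w'' + 2m w' - 2(v^3)' = \cO(\rho^3)$.
  We multiply by $\zeta := \eta^4 \phi$ and integrate by parts.
  Since $\phi$ is bounded,
  \begin{equation*}
    \int \left( w \zeta'' - 2m w \zeta' + 2 v^3 \zeta' \right) = \cO\left( \int (\eta\rho)^3 \right),
  \end{equation*}
  and also $\zeta' = \eta^4 v + \cO(\eta^3)$ and $\zeta'' = \eta^4 w + \cO(\eta^3 \rho + \eta^2)$.
  Therefore,
  \begin{equation*}
    \int (\eta\rho)^4 \leq \int \eta^4 (1 + w^2 + 2v^4) \leq C \int \left( 1 + (\eta\rho)^2 + (\eta\rho)^3 \right).
  \end{equation*}
  Young's inequality yields $\int (\eta\rho)^4 \leq C$, so the right-hand side of~\eqref{eq:LocalEnergy} is bounded.
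\end{proof}

The second lemma turns an energy bound into convergence.

\begin{lemma}\label{lem:Converge}
  Let $\phi$ solve~\eqref{eq:ODE} on a closed half-line $J$, and suppose that $\Energy$ is bounded on $J$.
  Then there is a $k \in \Z$ such that $\Phi(s) \to (k\pi/2, 0, 0, 0)$ as $|s| \to \infty$ in $J$.
\end{lemma}

\begin{proof}
  All limits are taken at the infinite end of $J$.
  By~\eqref{eq:Monotone}, both $v$ and $v' = w$ lie in $L^2(J)$.
  Hence $v \to 0$, and~\eqref{eq:ODE} becomes
  \begin{equation}\label{eq:Linear}
    w'' + 2m w' + K\sigma = \cO(|v| + |w|).
  \end{equation}
  On $I := [t, t+1] \subset J$ we thus have $\|w''\|_{L^2(I)} \leq 2m \|w\|_{C^1(I)} + C$ and $\|w\|_{L^2(I)} \to 0$.
  We use the standard interpolation inequality
  \begin{equation*}
    \|w\|_{C^1(I)} \leq \eps \|w''\|_{L^2(I)} + C(\eps) \|w\|_{L^2(I)}.
  \end{equation*}
  With $\eps = 1/(4m)$ it shows that $\|w''\|_{L^2(I)} \leq C$.
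  With $\eps$ arbitrarily small it then shows that $w \to 0$ and $w' \to 0$.
  Integrating~\eqref{eq:Linear} now gives $\int_I \sigma \to 0$.
  Since $\sigma' = 2cv \to 0$, it follows that $\sin(2\phi) \to 0$.
  Being continuous, $\phi$ converges to a multiple of $\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ends}]
  The two lemmas give (i), and hence $\Energy(s) \to 0$ as $s \to -\infty$.
  In (ii) they give $\Phi(s) \to (k\pi/2, 0, 0, 0)$ for some $k \in \Z$.
  By~\eqref{eq:Energy} and~\eqref{eq:Monotone},
  \begin{equation*}
    m \int_\R \cD \, ds = \sup_\R \Energy = K \sin^2(k\pi/2).
  \end{equation*}
  The left-hand side is positive because $\phi$ is not constant.
  So $k$ is odd, and all three quantities equal $K$.
\end{proof}

\section{The limit is \texorpdfstring{$\pm\pi/2$}{plus or minus pi/2}}\label{sect:Limit}
We now come to the key estimate.
It bounds the total variation of $\sin^2\phi$, and so rules out $|k| \geq 3$ in Theorem~\ref{thm:Ends}.

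\begin{theorem}\label{thm:Variation}
  There is a constant $L < 3$, depending only on $d$, with the following property.
  If $\phi$ is a non-trivial solution of~\eqref{eq:ODE} on $\R$ and $\phi(s) \to 0$ as $s \to -\infty$, then
  \begin{equation*}
    \int_\R \left| (\sin^2\phi)' \right| ds \leq L.
  \end{equation*}
  Consequently $|\phi| < \pi$ on $\R$, and $\Phi(s) \to (\pm\pi/2, 0, 0, 0)$ as $s \to \infty$.
\end{theorem}

\begin{proof}
  Since $(\sin^2\phi)' = \sigma v$, we estimate $v$ and $\sigma$ in $L^2(\R)$.
  Recall that $K = \frac{3}{2}(m+1)(m+3)$.
  From~\eqref{eq:Budget} and $a \geq 2(m+2)$ we get
  \begin{equation}\label{eq:vBound}
    \int_\R v^2 \, ds \leq \frac{K}{2m(m+2)} = \frac{3}{4} \cdot \frac{m+1}{m} \cdot \frac{m+3}{m+2} \leq 2.
  \end{equation}
  To estimate $\sigma$, we multiply~\eqref{eq:ODE} by it:
  \begin{equation*}
    K\sigma^2 = m a \sigma v - \sigma w'' - 2m \sigma w' + \sigma q w + 6 \sigma v^2 w + 2m \sigma v^3 - (d-1) \sigma^2 v^2.
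  \end{equation*}
  As $k$ is odd, the first term on the right has the integral
  \begin{equation*}
    m \int_0^{k\pi/2} \big( (d-1) \cos(2x) + 3d - 5 \big) \sin(2x) \, dx = m(3d - 5) = m(3m + 7).
  \end{equation*}
  We integrate the next five terms by parts.
  Write $f \equiv g$ if $f - g$ is the derivative of a function that tends to zero as $s \to \pm\infty$.
  By~\eqref{eq:Coeffs} and Theorem~\ref{thm:Ends},
  \begin{align*}
    -\sigma w'' &\equiv -\sigma'' w = -2c w^2 + 4\sigma v^2 w,
    \\
    -2m \sigma w' &\equiv 2m \sigma' w = 4m c v w,
    \\
    \sigma q w &\equiv -(\sigma q)' v = \left( 2(d-1)\sigma^2 - 2cq \right) v^2,
    \\
    6 \sigma v^2 w &\equiv -2 \sigma' v^3 = -4c v^4,
    \\
    2m \sigma v^3 &= -m c' v^2 \equiv 2m c v w.
  \end{align*}
  Adding up, we find $K\sigma^2 \equiv m a \sigma v + R$, where
  \begin{equation*}
    R := -2c w^2 + 4\sigma v^2 w - 4c v^4 + 6m c v w + \left( (d-1)\sigma^2 - 2cq \right) v^2.
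  \end{equation*}
  Using $4v^2|w| \leq 2w^2 + 2v^4$, $6m|vw| \leq 3w^2 + 3m^2v^2$, and $|q| \leq a + m^2$, we obtain
  \begin{equation*}
    |R| \leq 7w^2 + 6v^4 + (2a + 5m^2 + m + 3) v^2 \leq \left( 1 + \frac{5m}{2} \right) \cD.
  \end{equation*}
  The last step holds because $2 + 5m \geq 7$ and
  \begin{equation*}
    \left( \frac{5m}{2} - 1 \right) a \geq (5m - 2)(m + 2) \geq 5m^2 + m + 3.
  \end{equation*}
  We integrate over $[-T, T]$, let $T \to \infty$, and use~\eqref{eq:Budget}.
  This gives
  \begin{equation}\label{eq:SigmaBound}
    \int_\R \sigma^2 \, ds \leq \frac{m(3m+7)}{K} + \frac{1}{m} + \frac{5}{2} =: M.
  \end{equation}
  For $d = 5$ we have $M = 13/3$.
  In every dimension $M < 9/2$, since
  \begin{equation*}
    \frac{m(3m+7)}{K} < \frac{3m(m+3)}{K} = \frac{2m}{m+1} \leq 2 - \frac{1}{m}.
  \end{equation*}
  By~\eqref{eq:vBound},~\eqref{eq:SigmaBound}, and the Cauchy--Schwarz inequality, $\int_\R |\sigma v| \, ds \leq \sqrt{2M} =: L < 3$.

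  If $|\phi|$ reached $\pi$, then $\sin^2\phi$ would run from $0$ to $1$, back to $0$, and finally to its limit $1$.
  Its total variation would be at least $3$.
  Hence $|\phi| < \pi$, and the odd integer $k$ is $\pm 1$.
\end{proof}

\section{A heteroclinic orbit exists}\label{sect:Existence}
It remains to find an orbit in $W$ that is defined for all time.
Let $B_+$ (resp., $B_-$) be the set of initial values in $W$ whose maximal solution satisfies, at some time, both $\Energy > K$ and $v > 0$ (resp., $v < 0$).

At a zero of $v$ we have $\Energy = K\sin^2\phi - \frac{1}{2} w^2 \leq K$.
Since $\Energy$ is non-decreasing, it follows that
\begin{equation}\label{eq:Sign}
  \text{if } \Energy(s_0) > K, \text{ then } v(s) \neq 0 \text{ for all } s \geq s_0 \text{ in the interval of existence.}
\end{equation}

\begin{theorem}\label{thm:Exists}
  Some solution of~\eqref{eq:ODE} with initial value in $W$ is defined on all of $\R$.
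\end{theorem}

\begin{proof}
  The sets $B_\pm$ are open in $W$ by continuous dependence on initial values, and they are disjoint by~\eqref{eq:Sign}.
  As $B_- = -B_+$, they are both empty or both non-empty.
  In neither case can they cover the non-empty connected set $W$.

  Take an initial value in $W \setminus (B_+ \cup B_-)$, and let $(-\infty, s_f)$ be its maximal interval of existence.
  By~\eqref{eq:Sign} we have $\Energy \leq K$ on this interval, and $\Energy(s) \to 0$ as $s \to -\infty$.
  Therefore,
  \begin{equation*}
    v(s)^2 = \int_{-\infty}^s 2vw \leq \int_{-\infty}^s \cD \leq \frac{K}{m} \quad \text{for } s < s_f.
  \end{equation*}
  Lemma~\ref{lem:Continue} gives $s_f = \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  The two limits are given by Theorems~\ref{thm:Ends} and~\ref{thm:Variation}.
  If $\phi$ is the solution from Theorem~\ref{thm:Exists}, then $\psi(r) := \phi(\log r)$, with $\psi(0) := 0$, is a non-trivial profile on $[0, \infty)$.
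\end{proof}

\section{Smoothness and infinite winding}\label{sect:Smooth}
In this last section we deduce the two remaining theorems.
For the first we use interior regularity for the Laplacian~\cite{GilbargTrudinger}, applied twice.
It says that if $\Delta^2 u$, taken in the sense of distributions, lies in $L^p_{\mathrm{loc}}$ with $1 < p < \infty$ (resp., in $C^{j,\alpha}_{\mathrm{loc}}$ with $0 < \alpha < 1$), then $u$ lies in $W^{4,p}_{\mathrm{loc}}$ (resp., in $C^{j+4,\alpha}_{\mathrm{loc}}$).

\begin{proof}[Proof of Theorem~\ref{thm:Smooth}]
  Let $u := \Upsilon(\psi)$, which is smooth and biharmonic away from the origin.
  There $\Delta^2 u = (u \cdot \Delta^2 u) u$, and applying $\Delta^2$ to $|u|^2 = 1$ turns this into
  \begin{equation}\label{eq:PDE}
    \Delta^2 u = G := -\left( |\Delta u|^2 + 2|D^2 u|^2 + 4 Du \cdot D\Delta u \right) u.
  \end{equation}
  By Theorem~\ref{thm:Ends}(i) the estimate~\eqref{eq:Decay} holds, and by~\eqref{eq:ODE} it holds for $\phi^{(4)}$ as well.
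  Hence
  \begin{equation*}
    |D^j u(x)| \leq C(\eps) |x|^{1 - \eps - j} \quad \text{for } 1 \leq j \leq 4 \text{ and } \eps \in (0, 1).
  \end{equation*}
  Since $d \geq 5$, these derivatives are integrable, and the boundary terms on small spheres about the origin tend to zero when we integrate by parts.
  So $u \in W^{4,1}(B^d(0,1))$, and~\eqref{eq:PDE} holds on the whole ball in the sense of distributions.

  We have $|G| \leq C(\eps) |x|^{-2-2\eps}$, so $G \in L^p$ for all $p < d/2$.
  Interior regularity and the Sobolev embedding show that, locally, $D^3 u \in L^p$ for all $p < d$, $D^2 u \in L^p$ for all $p < \infty$, and $Du$ is bounded.
  Thus $G \in L^p_{\mathrm{loc}}$ for all $p < d$.
  Repeating the step puts $D^3 u$, and hence $G$, in $L^p_{\mathrm{loc}}$ for all $p < \infty$.
  It follows that $u \in C^{3,\alpha}_{\mathrm{loc}}$.
  As $G$ involves only three derivatives of $u$, each further use of~\eqref{eq:PDE} gains one derivative.
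  So $u$ is smooth, and it is biharmonic by~\eqref{eq:PDE}.
\end{proof}

For the second theorem we return to the sets $B_\pm$ of Section~\ref{sect:Existence}.

\begin{proof}[Proof of Theorem~\ref{thm:Winding}]
  {\bf Step 1.}
  We show that $B_+$ is not empty.
  Otherwise $B_-$ is empty too, and by the proof of Theorem~\ref{thm:Exists} every orbit in $W$ is defined on $\R$.
  Theorem~\ref{thm:Variation} then applies to all of them.
  Choose $\theta \in (0, \pi/2)$ with $1 + 2\sin^2\theta > L$.
  Let $A_\pm$ be the set of initial values in $W$ for which $\pm\phi > \theta$ at some time.
  These two sets are open in $W$, they cover $W$, and $A_- = -A_+$.
  Since $W$ is connected, they intersect.
  Along an orbit in their intersection, $\sin^2\phi$ rises from $0$ to $\sin^2\theta$, later returns to $0$, and finally tends to $1$.
  Its total variation exceeds $L$, which is a contradiction.

  {\bf Step 2.}
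  Take a solution with initial value in $B_+$ and maximal interval $(-\infty, s_f)$.
  Its energy exceeds $K$ at some time, so $s_f < \infty$ by Theorem~\ref{thm:Ends}(ii).
  By~\eqref{eq:Sign}, $v > 0$ on some interval $[s_0, s_f)$.
  We claim that $\phi(s) \to \infty$ as $s \nearrow s_f$.

  Suppose instead that $\int_{s_0}^{s_f} v < \infty$, and consider the increasing function $Z(s) := 1 + \int_{s_0}^s v^3$.
  On the bounded interval $[s_0, s_f)$, equation~\eqref{eq:ODE} has the form
  \begin{equation*}
    (w + 2mv)'' = (qv + 2v^3)' + \cO(1 + v^3).
  \end{equation*}
  Two integrations give $w \leq w + 2mv \leq CZ$.
  Hence
  \begin{equation*}
    v(s)^2 = v(s_0)^2 + \int_{s_0}^s 2vw \leq C + C Z(s) \int_{s_0}^s v \leq C Z(s).
  \end{equation*}
  It follows that $Z' = v^3 \leq CvZ$.
  As $v$ is integrable, Gronwall's inequality bounds $Z$, and therefore $v$.
  This contradicts Lemma~\ref{lem:Continue} and proves the claim.

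  The required profile is $\psi(r) := \phi(s_f + \log r)$, with $\psi(0) := 0$.
  Theorem~\ref{thm:Smooth}, applied to $r \mapsto \psi(r/2)$, shows that $\Upsilon(\psi)$ is smooth and biharmonic across the origin.
\end{proof}

\end{document}
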